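# A short proof of the Adams inequality on measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontana and Morpurgo proved an exponential inequality, with the critical constant, for integral operators between finite measure spaces. Their proof combines a weak-type theorem of Adams, an improved O'Neil lemma and a modified Adams–Garsia lemma. We prove the full theorem without these results and without rearrangements. We average the kernel over two level sets of the potential, take a convex combination of the two averages, and apply Hölder's inequality once.

## 1. Introduction

Let $(M,\mu)$ and $(N,\nu)$ be measure spaces and let $k:N\times M\to[-\infty,\infty]$ be measurable. Put
$$Tf(x)=\int_M k(x,y)f(y)\,d\mu(y).$$
Throughout, $\beta>1$ and $\beta'=\beta/(\beta-1)$, and all norms are taken on $(M,\mu)$. The following is the main theorem of [FM1].

**Theorem 1 (Fontana–Morpurgo).** *Let $\mu$ and $\nu$ be finite. Let $\gamma>1$, $0<\beta_0\le\beta$ and $A,B>0$. Suppose there are $H\ge0$ and $r_0>1$ such that, for all $r\ge r_0$,*
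$$\sup_{x\in N}\mu\{y:|k(x,y)|>r\}\le Ar^{-\beta}\bigl(1+H(\log r)^{-\gamma}\bigr),\tag{1}$$
$$\sup_{y\in M}\nu\{x:|k(x,y)|>r\}\le Br^{-\beta_0}.\tag{2}$$
*Then for every $f\in L^{\beta'}(M)$ the integral $Tf(x)$ converges absolutely for almost every $x$. Moreover, there is a constant $C$ such that*
$$\int_N\exp\Bigl[\frac{\beta_0}{A\beta}\,|Tf|^\beta\Bigr]d\nu\le C\qquad\text{whenever }\|f\|_{\beta'}\le1.\tag{3}$$

In [FM1] the left sides of (1) and (2) are written as the distribution functions of the maximal rearrangements $k_1^*$ and $k_2^*$ of the kernel. These are the same quantities.

### Earlier proofs

The theorem descends from Moser's inequality [Mo] and Adams' inequality for Riesz potentials [A2]. Fontana [F] extended these to compact manifolds, and Cianchi [C] proved a version of Moser's inequality for traces.

The simplest proof of Theorem 1 that I know of is the original one, which follows Adams' method. It has three ingredients.

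1. An $L^p\to L^{q,\infty}$ bound for $T$, with auxiliary exponents $p$ and $q$, is quoted from Adams [A1].
2. This bound and a decomposition of $f$ into infinitely many slices give a two-parameter extension of O'Neil's rearrangement inequality [O]. This is [FM1, Lemma 2].
3. Changes of variables reduce (3) to an inequality on a half-line. That inequality is a perturbed form of the Adams–Garsia lemma, proved in [FM1, Lemma 3].

The later extension to spaces of infinite measure [FM2] follows the same scheme, and the exact-growth inequalities of [MQ] also rest on an improved O'Neil lemma. There are other proofs of Moser's one-dimensional lemma, for example by Marshall [Ma] and, using entropy duality and monotone transport, by Li and Sun [LS]. They treat the model case of step 3 and do not replace steps 1 and 2.

### What is new

We replace all three steps by one elementary estimate, inequality (4) below, which involves only the kernel. The function $f$ is never rearranged or decomposed. The proof uses only Tonelli's theorem, the inequalities of Hölder and Jensen, and one-variable calculus. It needs no case distinction. In particular, the range $\beta_0\le1$, for which [FM1] requires step 1, is treated together with the rest.

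The estimate is modelled on an identity for indicator functions on the half-line: for $0\le t\le u$ and $0\le\delta\le1$,
$$\int_0^\infty\bigl((1-\delta)\mathbf 1_{[0,t]}+\delta\mathbf 1_{[0,u]}\bigr)^\beta=t+\delta^\beta(u-t).$$
Giving weight $\delta$ to a higher level set raises the mean of $Tf$ by an amount of order $\delta$. It costs only an amount of order $\delta^\beta$ in Hölder's inequality. Since $\beta>1$, the potential cannot be nearly extremal at two large, well-separated levels. This is what gives integrability at the critical constant.

Three ideas are borrowed. Splitting a kernel into a bounded part and a singular part is classical; see Hedberg [H]. Testing a potential on its own level sets is a standard device for weak-type estimates. The final integration, based on a linear bound for the size of the set of nearly extremal levels, is the same as in the Adams–Garsia lemma [A2]. I have not found the two-set estimate (4), or its use to obtain that linear bound, in the literature.

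Sections 2–4 contain the complete proof. It also yields a statement with weaker hypotheses, Theorem 2. Section 5 shows that this can give a strictly better exponential constant.

## 2. Normalization

We prove the following statement.

**Theorem 2.** *Let $\mu$ be $\sigma$-finite, let $\nu(N)=1$, and let $k\ge0$. Suppose there are $\beta_0>0$, $J\ge0$ and $K\ge1$ such that, for all $r\ge1$, $x\in N$ and $y\in M$,*
$$\int_M\min(k(x,\cdot),r)^\beta\,d\mu\le\beta_0\log r+J,\tag{a}$$
$$\mu\{k(x,\cdot)>r\}\le Kr^{-\beta},\tag{b}$$
$$\nu\{k(\cdot,y)>r\}\le Kr^{-\beta_0}.\tag{c}$$
*Then, for all $f\ge0$ with $\|f\|_{\beta'}\le1$,*
$$\int_Ne^{(Tf)^\beta}d\nu\le1+Ce^{J},$$
*where $C$ depends only on $\beta,\beta_0,K$.*

**Theorem 2 implies Theorem 1.** Replace $k$ and $f$ by their absolute values. The case $\nu(N)=0$ is trivial, so rescale $\nu$ to have total mass $1$. Multiplying $k$ by $c>0$ replaces $A$ by $c^\beta A$ and leaves the integrand in (3) unchanged. We may therefore assume that $A\beta=\beta_0$, after changing $B$, $H$ and $r_0$.

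Since both measures are finite, (1) and (2) give (b) and (c) for some $K$. By (1), the left side of (a) equals
$$\beta\int_0^r\rho^{\beta-1}\mu\{k(x,\cdot)>\rho\}\,d\rho\ \le\ r_0^\beta\mu(M)+\beta_0\log r+\beta_0H\int_{r_0}^\infty\frac{d\rho}{\rho(\log\rho)^\gamma}.$$
The last integral is finite because $\gamma>1$, so (a) holds. Theorem 2 now gives (3). It also shows that $\int_M|k(x,\cdot)f|\,d\mu<\infty$ for almost every $x$. ∎

In Sections 3 and 4 we assume the hypotheses of Theorem 2. The letter $C$ denotes constants depending only on $\beta,\beta_0,K$. All integrands are nonnegative, so Tonelli's theorem justifies every change in the order of integration.

## 3. Averaging the kernel over two sets

For a measurable $g\ge0$ on $N\times M$ and a set $E\subset N$ of positive measure, write
$$g_E(y)=\frac1{\nu(E)}\int_Eg(x,y)\,d\nu(x).$$

**Lemma.** *There is $L=L(\beta,\beta_0,K)\ge1$ with the following property. If $t\le u$, $\nu(E)\ge e^{-t}$, $\nu(F)\ge e^{-u}$ and $0\le\delta\le1$, then*
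$$\bigl\|(1-\delta)k_E+\delta k_F\bigr\|_\beta^\beta\le t+J+L+L\delta^\beta(u-t).\tag{4}$$

**Proof.** Put $s=e^{t/\beta_0}$ and $S=e^{u/\beta_0}$. Since $\nu(E)\le1$, we have $1\le s\le S$. Split the kernel at height $s$:
$$k=\min(k,s)+g,\qquad g=(k-s)_+.$$

*The part above $s$.* For $r\ge s$ let
$$q(r,y)=\frac{\nu\{x\in F:k(x,y)>r\}}{\nu(F)},\qquad\text{so that}\qquad g_F(y)=\int_s^\infty q(r,y)\,dr.$$
Let $\eta=\min(\beta_0,\tfrac12)$. From (b), and from (c) together with $q\le1$, we get
$$\int_Mq(r,y)\,d\mu(y)\le Kr^{-\beta},\qquad q(r,y)\le K\min(1,S/r)^\eta.\tag{5}$$
As $\eta\le\frac12$, the second bound gives $\int_s^rq(\rho,y)\,d\rho\le2Kr\min(1,S/r)^\eta$. Hence, by the fundamental theorem of calculus,
$$
\begin{aligned}
g_F(y)^\beta&=\beta\int_s^\infty q(r,y)\Bigl(\int_s^rq(\rho,y)\,d\rho\Bigr)^{\beta-1}dr\\
&\le C\int_s^\infty q(r,y)\,r^{\beta-1}\min(1,S/r)^{\eta(\beta-1)}\,dr.
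\end{aligned}
$$
Integrate in $y$ and use the first bound in (5):
$$\|g_F\|_\beta^\beta\le C\int_s^\infty\min(1,S/r)^{\eta(\beta-1)}\,\frac{dr}r=C\Bigl(\frac{u-t}{\beta_0}+\frac1{\eta(\beta-1)}\Bigr).\tag{6}$$
The same computation with $(E,t)$ in place of $(F,u)$ gives $\|g_E\|_\beta^\beta\le C$.

*Adding the part below $s$.* Write
$$(1-\delta)k_E+\delta k_F=v+w,\qquad w=(1-\delta)g_E+\delta g_F.$$
Then $v$ is the average of the functions $\min(k(x,\cdot),s)$ with respect to a probability measure in $x$. So $0\le v\le s$, and Jensen's inequality and (a) give
$$\|v\|_\beta^\beta\le\beta_0\log s+J=t+J.$$
By (b), and by the bounds just proved for $g_E$ and $g_F$,
$$\|w\|_1\le\int_s^\infty Kr^{-\beta}dr=Cs^{1-\beta},\qquad\|w\|_\beta^\beta\le C+C\delta^\beta(u-t).$$
Finally, the mean value theorem gives
$$(v+w)^\beta\le v^\beta+\beta w(s+w)^{\beta-1}\le v^\beta+Cs^{\beta-1}w+Cw^\beta.$$
Integrating this over $M$ proves (4). ∎

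## 4. Proof of Theorem 2

For $a>0$ and $\lambda\in\mathbb R$ let
$$E_a=\{x\in N:Tf(x)^\beta>a\},\qquad G_\lambda=\{a>0:\nu(E_a)\ge e^{-a-\lambda}\}.$$
Write $|G_\lambda|$ for the Lebesgue measure of $G_\lambda$. The layer-cake formula, used twice, gives
$$\int_Ne^{(Tf)^\beta}d\nu=1+\int_0^\infty e^a\nu(E_a)\,da=1+\int_{-\infty}^\infty|G_\lambda|\,e^{-\lambda}\,d\lambda.\tag{7}$$

Let $a\le b$ be points of $G_\lambda$, and let $0\le\delta\le1$. The mean of $Tf$ over $E_a$ equals $\int_Mk_{E_a}f\,d\mu$ and is at least $a^{1/\beta}$. The same holds for $b$. So Hölder's inequality gives
$$(1-\delta)a^{1/\beta}+\delta b^{1/\beta}\le\int_M\bigl((1-\delta)k_{E_a}+\delta k_{E_b}\bigr)f\,d\mu\le\bigl\|(1-\delta)k_{E_a}+\delta k_{E_b}\bigr\|_\beta.$$
Apply the Lemma with $t=a+\lambda$ and $u=b+\lambda$:
$$\bigl((1-\delta)a^{1/\beta}+\delta b^{1/\beta}\bigr)^\beta\le a+\lambda+J+L+L\delta^\beta(b-a).\tag{8}$$

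Define $\varepsilon\in(0,1)$ by $L\varepsilon^{\beta-1}=\frac12$, and put
$$\theta=(a/b)^{1/\beta},\qquad\delta=\varepsilon\theta,\qquad\Delta=a(1-\theta^\beta)=\frac{a(b-a)}b.$$
The last term of (8) is then $\varepsilon\Delta/2$. By Bernoulli's inequality, used twice, the left side of (8) is
$$a\bigl(1+\varepsilon(1-\theta)\bigr)^\beta\ge a+\varepsilon a\beta(1-\theta)\ge a+\varepsilon\Delta.$$
Hence $\varepsilon\Delta/2\le\lambda+J+L$. One of the numbers $a$ and $b-a$ is at least $b/2$, so $\min(a,b-a)\le2\Delta$. We have shown that
$$\min(a,b-a)\le R_\lambda:=\frac4\varepsilon(\lambda+J+L)\qquad\text{for all }a\le b\text{ in }G_\lambda.\tag{9}$$

Taking $a=b$ in (9) shows that $G_\lambda$ is empty when $\lambda<-J-L$. For all other $\lambda$, (9) says that $G_\lambda\cap(R_\lambda,\infty)$ has diameter at most $R_\lambda$. Thus $|G_\lambda|\le2R_\lambda$, and (7) gives
$$\int_Ne^{(Tf)^\beta}d\nu\le1+\frac8\varepsilon\int_{-J-L}^\infty(\lambda+J+L)\,e^{-\lambda}\,d\lambda=1+\frac8\varepsilon\,e^{J+L}.$$
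This proves Theorem 2, and with it Theorem 1. ∎

## 5. Complements

Nothing in this section is needed for the proof above.

**Vector-valued kernels.** Since $|k\cdot f|\le|k|\,|f|$, Theorem 1 also holds for complex-valued or vector-valued $k$ and $f$. This is [FM1, Theorem 1′].

**Fewer hypotheses.** The condition $\beta_0\le\beta$ was never used. Finiteness of $\mu$ was used only in Section 2, to control the values of the kernel below $r_0$. For that purpose it is enough that $\mu$ be $\sigma$-finite and
$$\sup_{x\in N}\int_M\min(|k(x,\cdot)|,1)^\beta\,d\mu<\infty.$$
So the same proof gives (3), for finite $\nu$, for the Riesz subcritical kernels of [FM2].

**A better constant for oscillating kernels.** By [FM1, Theorem 4], the constant in (3) is optimal when (1) is an asymptotic equality and the kernel satisfies certain further conditions. If $r^\beta\mu\{k(x,\cdot)>r\}$ oscillates, then (1) sees its upper limit, while (a) sees only its logarithmic mean. In that case Theorem 2 can be strictly stronger than Theorem 1.

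For example, let $M=N=\{0,1\}^{\mathbb N}$ with the fair coin-tossing measure. Let $n(x,y)$ be the length of the longest common initial segment of $x$ and $y$, and put $k=2^{n/\beta}$. Then $\mu\{y:n(x,y)=j\}=2^{-j-1}$ for $j\ge0$. For $j\ge1$ and $2^{j-1}\le r^\beta<2^j$ it follows that
$$\mu\{k(x,\cdot)>r\}=2^{-j},\qquad\int_M\min(k(x,\cdot),r)^\beta\,d\mu=\frac j2+2^{-j}r^\beta=\frac{\beta\log r}{\log4}+O(1).$$
The kernel is symmetric, so the best parameters in (1) and (2) are $A=1$ and $\beta_0=\beta$. Theorem 1 therefore bounds $\int_Ne^{\alpha|Tf|^\beta}d\nu$ on the unit ball of $L^{\beta'}$ for $\alpha=1$. Theorem 2, applied to $(\log4)^{1/\beta}k$, bounds it for $\alpha=\log4>1$.

The value $\log 4$ is optimal. Fix $x_0$ and $m\ge1$, and let $f=k(x_0,\cdot)^{\beta-1}$ on $\{n(x_0,\cdot)<m\}$ and $f=0$ elsewhere. Then $\|f\|_{\beta'}^{\beta'}=m/2$. Also $Tf=m/2$ on the set $\{n(\cdot,x_0)\ge m\}$, which has measure $2^{-m}$. Hence
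$$\int_N\exp\Bigl[\alpha\bigl(Tf/\|f\|_{\beta'}\bigr)^\beta\Bigr]d\nu\ge2^{-m}e^{\alpha m/2},$$
which is unbounded in $m$ when $\alpha>\log4$.
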